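\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Notation}[thm]{Notation}

\def\CO{{\mathcal{O}}}
\def\Z{{\mathbb Z}}
\def\Fp{{\mathbb F}_p}
\def\Br{\mathrm{Br}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Ind{\mathrm{Ind}}
\def\Res{\mathrm{Res}}
\def\Irr{\mathrm{Irr}}
\def\Aut{\mathrm{Aut}}
\def\Tr{\mathrm{Tr}}

\title{Rouquier's complex over the $p$-adic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kessar and Linckelmann proved that Rouquier's splendid Rickard complex for
a block with a cyclic defect group is defined over any coefficient ring
containing the coefficients of the block. They deduced that such a block is
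splendidly Rickard equivalent to its Brauer correspondent over every
$p$-modular system. We give a short proof of both statements. The one
bimodule in the construction whose rationality is not apparent turns out to
be the projective cover of an explicit quotient of its neighbour. The
complex can therefore be written down over $\Z_p$, and no Galois descent is
needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. A $p$-modular system $(K,\CO,k)$ is given by a complete
discrete valuation ring $\CO$ whose fraction field $K$ has characteristic
$0$ and whose residue field $k$ has characteristic $p$. Neither field is
assumed to be large. Blocks are primitive central idempotents. If $b$ is a
block of a finite group algebra $\CO G$ with defect group $P$, and if
$N_G(P)\leq H\leq G$, then the \emph{Brauer correspondent} of $b$ in $H$ is
the unique block $c$ of $\CO H$ with defect group $P$ and
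$\Br_P(c)=\Br_P(b)$.

For $P$ cyclic and $k$ large enough, Rouquier \cite{Ro95,Ro98} constructed
a splendid Rickard complex between $b$ and its Brauer correspondent in
$N_G(P)$. With a view to Navarro's refinement \cite{Nav} of the
Alperin--McKay conjecture, Kessar and Linckelmann removed the condition on
$k$. Our purpose is to give a short proof of their theorem.

\begin{thm}[{\cite[Theorems 1.10 and 1.12]{KL}}] \label{main}
Let $(K,\CO,k)$ be any $p$-modular system and $G$ a finite group. Let $b$
be a block of $\CO G$ with a nontrivial cyclic defect group $P$, and let
$e$ be its Brauer correspondent in $N_G(P)$.
\begin{enumerate}[\rm (a)]
\item The algebras $\CO Gb$ and $\CO N_G(P)e$ are splendidly Rickard
equivalent, hence also $p$-permutation equivalent.
\item Let $(K',\CO',k')$ be a $p$-modular system with $\CO\subseteq\CO'$
and $J(\CO)\subseteq J(\CO')$, such that $k'$ splits all subgroups of $G$
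and $b$ remains a block of $\CO'G$. Then $e$ is also the Brauer
correspondent of $b$ over $\CO'$, and Rouquier's complex over $\CO'$ is
isomorphic to $\CO'\otimes_\CO X$ for some splendid Rickard complex $X$ of
$(\CO Gb,\CO N_G(P)e)$-bimodules.
\end{enumerate}
\end{thm}

\begin{rem}
Rouquier's construction involves choices. One picks a direct summand of a
projective cover and, if the Brauer tree has no exceptional vertex, a
vertex to play that role. Here, as in \cite{KL}, part (b) asserts that the
complex descends when these choices are made suitably. The vertex used in
\cite{KL} is one fixed by a Galois group; ours is the centroid of the tree.
\end{rem}

Rouquier's complex is a tensor product of two-term complexes $N\to M$ of
$(\CO G,\CO H)$-bimodules, for various pairs of groups $H\leq G$. We follow
\cite{KL} in taking Rouquier's theorem as known and in treating these
factors one at a time. The difficulty lies in the term $N$ when
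$O_p(G)=1$. It is defined by distances in the Brauer tree, and so only over
a splitting field. The proof in \cite[\S\S 4--7]{KL} reduces to finite
fields, follows the action of the Galois group on the tree, and descends
Galois stable projective modules. A second Galois descent then handles
blocks which decompose over a larger field. Huang \cite{Hu} applied this
method to Klein four defect groups, and Miller \cite{Mi} extended the
descent criterion to Galois stable complexes.

We replace these arguments by one observation (Proposition \ref{formula}):
\emph{$N$ is a projective cover of}
\begin{equation}\label{L}
L(M)=M\big/\{x\in M \mid xJ(\CO H)^h\subseteq J(\CO G)M\},
\qquad h=\lfloor |P|/2\rfloor .
\end{equation}
This formula mentions neither simple modules nor the tree, and it makes
sense over $\Z_p$. Both parts of Theorem \ref{main} are thus obtained by
extending scalars in a single complex.

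\begin{thm} \label{padic}
Let $b_0$ be a block of $\Z_pG$ with a nontrivial cyclic defect group $P$,
and let $e_0$ be its Brauer correspondent in $N_G(P)$. There is a splendid
Rickard complex $X_0$ of $(\Z_pGb_0,\Z_pN_G(P)e_0)$-bimodules with the
following properties.
\begin{enumerate}[\rm (a)]
\item For every $p$-modular system $(K,\CO,k)$ and every block $b$ of
$\CO Gb_0$, with Brauer correspondent $e$ in $N_G(P)$, we have
$b(\CO\otimes_{\Z_p}X_0)=(\CO\otimes_{\Z_p}X_0)e$, and this is a splendid
Rickard complex of $(\CO Gb,\CO N_G(P)e)$-bimodules.
\item Given one such pair $(\CO,b)$ for which $k$ splits all subgroups of
$G$, we can choose $X_0$ so that the complex in {\rm (a)} is Rouquier's
complex for $b$.
\end{enumerate}
\end{thm}

The link with Navarro's conjecture is provided by the next result. It is
independent of the above, and we include a proof which avoids the transfer
maps used in \cite{KL}. A \emph{virtual bimodule} is an integral
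combination, in the split Grothendieck group, of bimodules that are
finitely generated projective on each side. Products of virtual bimodules
are induced by tensor products.

\begin{thm}[{\cite[Theorem 1.3]{KL}}] \label{virtual}
Let $A$ and $B$ be symmetric $\CO$-algebras which become split semisimple
over an extension field $K'$ of $K$. Let $M$ be a virtual $(B,A)$-bimodule
with $M\cdot_A M^\vee=[B]$ and $M^\vee\cdot_B M=[A]$. Then there is a
bijection $I:\Irr(K'A)\to\Irr(K'B)$ such that $M$ sends each $\chi$ to
$\pm I(\chi)$. It commutes with $\Aut(K'/K)$, and the isomorphism
$Z(K'A)\to Z(K'B)$ given on primitive idempotents by
$e_\chi\mapsto e_{I(\chi)}$ maps $Z(A)$ onto $Z(B)$.
\end{thm}

Section \ref{scalars} has three general lemmas on extending scalars. In
Section \ref{rouquier} we recall Rouquier's construction and establish the
formula for $N$. Theorems \ref{padic} and \ref{main} follow in Section
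\ref{cyclic}, and Theorem \ref{virtual} in Section \ref{centres}. The
results of \cite{KL} on endopermutation sources are not considered here.

\begin{Notation}
Modules are finitely generated, and ${}^\vee$ denotes the dual over the
coefficient ring. Every $\CO$ is a flat $\Z_p$-algebra. For a module or
complex $U$ over $\Z_p$ we write $\CO U=\CO\otimes_{\Z_p}U$ and
$kU=k\otimes_{\Z_p}U$. We regard $(\CO G,\CO H)$-bimodules as
$\CO(G\times H)$-modules, and set $\Delta P=\{(u,u)\mid u\in P\}$.

Let $A$, $B$ be sums of block algebras. A bounded complex $X$ of
$(A,B)$-bimodules, projective on each side, is a \emph{Rickard complex} if
the adjunction counits $X\otimes_BX^\vee\to A$ and $X^\vee\otimes_AX\to B$
are homotopy equivalences. It is \emph{splendid} if its terms are
relatively $\Delta P$-projective $p$-permutation modules (cf. \cite{Ri}).
Both properties are preserved by extension of scalars, and by tensor
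products along a chain of subgroups containing $P$.
\end{Notation}

\section{Descent to the $p$-adic integers} \label{scalars}

In this section $(K,\CO,k)$ is arbitrary. The three lemmas are standard in
substance; the last two play the roles of \cite[5.1, 5.3 and 4.5]{KL}.

\begin{lem} \label{blocks}
Let $b_0$ be a block of $\Z_pG$ and $b$ a block of $\CO Gb_0$. If $U$ is a
nonzero module over $\Lambda=Z(\Z_pGb_0)$, then $b\cdot kU\neq 0$.
Moreover, $b$ and $b_0$ have the same defect groups.
\end{lem}

\begin{proof}
As $\Lambda$ is local, $U$ maps onto $\Lambda/J(\Lambda)$. The kernel of
$k\Lambda\to k(\Lambda/J(\Lambda))$ is nilpotent, so it does not contain
the image of $b$. This gives the first assertion. Taking
$U=\Br_Q(\Lambda)$ for a $p$-subgroup $Q$, we see that $\Br_Q(b_0)\neq0$
implies $\Br_Q(b)\neq0$. The converse holds since $b=bb_0$.
\end{proof}

Let $D$ be a subgroup of a finite group $\Gamma$. A \emph{relatively
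$D$-projective cover} of an $\CO\Gamma$-lattice $U$ is a homomorphism
$V\to U$ from a relatively $D$-projective lattice, which is split
surjective on restriction to $D$, and whose kernel has no nonzero
relatively $D$-projective direct summand. Such a cover exists and is unique
up to isomorphism, and $V$ is a direct summand of
$\Ind_D^\Gamma\Res^\Gamma_DU$; see \cite{Th}. For $D=1$ it is the
projective cover.

\begin{lem} \label{relproj}
If a $\Z_p\Gamma$-lattice $U$ has no nonzero relatively $D$-projective
direct summand, then neither has $\CO U$. Consequently, extension of
scalars from $\Z_p$ to $\CO$ preserves relatively $D$-projective covers.
\end{lem}

\begin{proof}
By Higman's criterion, the hypothesis says that the ideal
$I=\Tr_D^\Gamma(\End_{\Z_pD}(U))$ of $E=\End_{\Z_p\Gamma}(U)$ contains no
nonzero idempotent. Hence $I\subseteq J(E)$, and so $I^n\subseteq pE$ for
some $n$. By flatness, the corresponding ideal for $\CO U$ is
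$\CO I\subseteq \CO E$. Since $(\CO I)^n\subseteq p\,\CO E$, it contains no
nonzero idempotent either. For the last assertion, apply this to the kernel
of a cover.
\end{proof}

\begin{lem} \label{rickard}
Let $b_0$, $c_0$ be blocks of $\Z_pG$, $\Z_pH$, and let $Y$ be a bounded
complex of $(\Z_pGb_0,\Z_pHc_0)$-bimodules, projective on each side.
Suppose that for some blocks $b$ of $\CO Gb_0$ and $c$ of $\CO Hc_0$ we
have $b\,\CO Y=\CO Yc$, and that this is a Rickard complex of
$(\CO Gb,\CO Hc)$-bimodules. Then $Y$ is a Rickard complex.
\end{lem}

\begin{proof}
Let $C$ be the cone of the counit $Y\otimes_{\Z_pH}Y^\vee\to\Z_pGb_0$. Let
$U$ be the endomorphism ring of $C$ in the homotopy category of bimodules,
viewed as a module over $Z(\Z_pGb_0)$ acting on the left. By flatness,
$b\,\CO U$ is the corresponding endomorphism ring of $b\,\CO C$. Since
$b\,\CO Y=\CO Yc$, the complex $b\,\CO C$ is the cone of the counit for
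$b\,\CO Y$, and so it is contractible. Thus $b\,\CO U=0$, and $U=0$ by
Lemma \ref{blocks}. Hence $C$ is contractible. The other counit is treated
in the same way.
\end{proof}

\section{On Rouquier's complex} \label{rouquier}

In this section $k$ splits all subgroups of $G$, and $b$ is a block of
$\CO G$ with a nontrivial cyclic defect group $P$. Set $R=O_p(G)$, so that
$R\leq P$. If $R=P$, then Rouquier's complex is just $\CO Gb$. Assume that
$R<P$, let $Q$ be the subgroup of $P$ with $|Q:R|=p$, and let $c$ be the
Brauer correspondent of $b$ in $H=N_G(Q)$. A decomposition of $b\CO Gc$
into indecomposable bimodules has exactly one summand $M$ with vertex
$\Delta P$.

When $R=1$ we need the following classical facts; see \cite{Gr},
\cite[Chapter V]{Al} or \cite[Chapter 11]{Li}. Write $A=k\otimes_\CO\CO Gb$,
$B=k\otimes_\CO\CO Hc$ and $\bar M=k\otimes_\CO M$, and let $\ell$ denote
composition length.
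\begin{enumerate}[\rm (i)]
\item Every projective indecomposable $B$-module is uniserial of length
$|P|$.
\item The exact functor $F=\Hom_A(\bar M,-)\cong\bar M^\vee\otimes_A-$
induces a stable equivalence. For a simple $A$-module $S$, the module
$F(S)$ is uniserial and $0<\ell(F(S))<|P|$.
\item The edges of the Brauer tree of $b$ are the simple $A$-modules. Their
number $d$ divides $p-1$. There is an exceptional vertex precisely when
$(|P|-1)/d\geq2$.
\item (Green's walk.) The vertices $w$ carry signs $\epsilon(w)=\pm1$,
opposite at the two ends of each edge, with the following property. For
each non-exceptional $w$ there is an $A$-module $U_w$ whose composition
factors are the edges at $w$, once each. Up to projective summands,
$F(U_w)$ is simple if $\epsilon(w)=1$, and is the Heller translate of a
simple module if $\epsilon(w)=-1$.
\end{enumerate}
Since $k$ is a splitting field, evaluation gives a bimodule isomorphism
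\begin{equation}\label{top}
\bar M/J(A)\bar M\;\cong\;\bigoplus_S\, S\otimes_k F(S)^\vee ,
\end{equation}
where $S$ runs over the simple $A$-modules. Each summand on the right is
uniserial. Let $V_S$ be its projective cover as an
$(\CO Gb,\CO Hc)$-bimodule. Then $\bigoplus_SV_S$ is a projective cover of
$M$.

Let $v$ be the exceptional vertex, or any vertex if none is exceptional.
For an edge $S$, let $w_S$ be the end of $S$ further from $v$.

\begin{thm}[{Rouquier \cite[Theorem 10.3]{Ro98}}] \label{Rouq}
Let $V\to M$ be a relatively $\Delta R$-projective cover. Its restriction
$N\to M$ to a suitable direct summand $N$ of $V$ is a splendid Rickard
complex of $(\CO Gb,\CO Hc)$-bimodules, with $M$ in degree $0$. If
$R\neq1$, then $N$ is either $0$ or $V$. If $R=1$, then $N$ is any direct
summand of $V$ satisfying
$$N\cong\bigoplus_{\epsilon(w_S)=-1}V_S .$$
\end{thm}

\emph{Rouquier's complex} for $b$ is the tensor product of $N\to M$ with
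Rouquier's complex for $c$, which is defined by induction as $H<G$. We have
stated Theorem \ref{Rouq} in the form used in \cite[\S 7]{KL}, where only
$k$ is required to be large. The positive and negative vertices are called
$\rho$-orbits and $\sigma$-orbits there.

Assume for the rest of this section that $R=1$. If no vertex is
exceptional, then $|P|=d+1=p$ by (iii), and the tree has $p$ vertices. In
that case we take for $v$ a \emph{centroid}, that is, a vertex from which
no edge separates more than $p/2$ vertices. Any vertex minimising the sum
of the distances to all vertices has this property, because crossing an
edge towards $n$ vertices changes that sum by $p-2n$. If $p=2$, both
vertices qualify, and we take the negative one.

\begin{lem} \label{long}
For every edge $S$, we have $\epsilon(w_S)=-1$ if and only if
$\ell(F(S))>|P|/2$.
\end{lem}

\begin{proof}
Let $W$ be the set of vertices separated from $v$ by $S$. None of them is
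exceptional, so (i) and (iv) give $\ell(F(U_w))\equiv\epsilon(w)$ modulo
$|P|$ for $w\in W$. By exactness, $\ell(F(U_w))$ is the sum of the
$\ell(F(S'))$ over the edges $S'$ at $w$. Multiply by $\epsilon(w)$ and sum
over $W$. The edges with both ends in $W$ cancel, and we are left with
$$\epsilon(w_S)\,\ell(F(S))\equiv|W| \pmod{|P|}.$$
If $v$ is exceptional, then $|W|\leq d<|P|/2$. Otherwise $|W|\leq|P|/2$ by
the choice of $v$, and equality forces $|P|=2$ and $\epsilon(w_S)=1$. By
(ii), therefore, $\ell(F(S))=|W|\leq|P|/2$ if $\epsilon(w_S)=1$, and
$\ell(F(S))=|P|-|W|>|P|/2$ if $\epsilon(w_S)=-1$.
\end{proof}

\begin{pro} \label{formula}
The bimodule $N$ is a projective cover of the bimodule $L(M)$ defined in
\eqref{L}.
\end{pro}

\begin{proof}
We obtain $L(M)$ from \eqref{top} by factoring out the elements annihilated
by $J(B)^h$ on the right. This kills the summand $S\otimes_kF(S)^\vee$ if
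$\ell(F(S))\leq h$, and otherwise leaves a nonzero quotient with the same
simple top. So a projective cover of $L(M)$ is the sum of the $V_S$ with
$\ell(F(S))>|P|/2$. By Lemma \ref{long}, this sum is $N$.
\end{proof}

\begin{rem}
The division of the modules $F(S)$ into short and long ones is classical
\cite[Chapter V]{Al}, and formulas locating modules in terms of the Brauer
tree are given in \cite{BC}. The centroid of a tree goes back to Jordan.
We claim as new only the use of these ideas to describe $N$ without
reference to a splitting field.
\end{rem}

\section{Descent for cyclic blocks} \label{cyclic}

\begin{proof}[Proof of Theorem \ref{padic}]
We argue by induction on $|G|$. If $R=O_p(G)$ equals $P$, take
$X_0=\Z_pGb_0$. Otherwise let $H$ be as in Section \ref{rouquier}, and let
$c_0$ be the Brauer correspondent of $b_0$ in $H$. All the assertions pass
to tensor products. It therefore suffices to prove them with $H$ in place
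of $N_G(P)$, and with the two-term complex of Theorem \ref{Rouq} in place
of Rouquier's complex.

Let $D$ be the subgroup of index $p$ in $\Delta P$. The $p$-permutation
bimodule $b_0\Z_pGc_0$ is relatively $\Delta P$-projective, since $c_0$ has
defect group $P$. Write it as $M_0\oplus M_1$, where $M_1$ is relatively
$D$-projective and $M_0$ has no nonzero relatively $D$-projective direct
summand. Let $V_0\to M_0$ be a relatively $\Delta R$-projective cover, and
let $N_0$ be a direct summand of $V_0$, to be specified below. Then
$$Y_0=(N_0\to M_0)$$
is a splendid complex.

Let $(K,\CO,k)$ be arbitrary and let $b$ be a block of $\CO Gb_0$. By Lemma
\ref{blocks}, $b$ has defect group $P$. Its Brauer correspondent $c$ in $H$
lies in $\CO Hc_0$, because $\Br_P(cc_0)=\Br_P(bb_0)\neq0$. By Lemma
\ref{relproj}, $\CO M_0$ is the sum of the summands with vertex $\Delta P$
in a decomposition of $b_0\CO Gc_0$, and $\CO V_0\to\CO M_0$ is a
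relatively $\Delta R$-projective cover. As $\Br_P(b)=\Br_P(c)$ is central
in $kC_G(P)$, the $p$-permutation bimodules $b\CO G(1-c)$ and
$(1-b)\CO Gc$ have zero Brauer quotient at $\Delta P$, and so have no
summand with vertex $\Delta P$. Hence $b\,\CO M_0(1-c)$ and
$(1-b)\CO M_0c$ vanish. The corresponding components of $\CO V_0$ are then
relatively $\Delta R$-projective summands of the kernel of the cover, so
they vanish too. Thus
\begin{equation}\label{diag}
b\,\CO Y_0=\CO Y_0\,c .
\end{equation}

Now let $(\CO,b)$ be the pair given in (b), or any pair of that kind if
none is given. Then $b\,\CO M_0$ is the bimodule $M$ of Section
\ref{rouquier}, and $b\,\CO N_0$ is a direct summand of its relatively
$\Delta R$-projective cover $V=b\,\CO V_0$. We choose $N_0$ as follows.

If $R\neq1$, take $N_0=0$ or $N_0=V_0$ according as $N=0$ or $N=V$ in
Theorem \ref{Rouq}.

If $R=1$, then $V_0$ is projective and maps onto $L(M_0)$. Take for $N_0$ a
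direct summand of $V_0$ which is a projective cover of $L(M_0)$. Since
$\Fp$ is perfect, we have $J(k\Gamma)=k\otimes_{\Fp}J(\Fp\Gamma)$ for every
finite group $\Gamma$. Annihilators also commute with field extensions. It
follows that $kL(M_0)\cong L(\CO M_0)$, and that $\CO N_0$ is a projective
cover of this bimodule. So $b\,\CO N_0$ is a projective cover of $L(M)$,
and $b\,\CO N_0\cong N$ by Proposition \ref{formula}.

In both cases $b\,\CO Y_0$ is the complex of Theorem \ref{Rouq}, which is
(b). By Lemma \ref{rickard}, $Y_0$ is a Rickard complex. Finally, for an
arbitrary $\CO$, the complex $\CO Y_0$ is a splendid Rickard complex. By
\eqref{diag}, it and its two counits decompose as direct sums over the
pairs $(b,c)$ of Brauer correspondents. This gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b_0$ be the block of $\Z_pG$ with $bb_0=b$. It has defect group $P$ by
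Lemma \ref{blocks}, so Theorem \ref{padic} (a) provides the splendid
Rickard complex $X=b\,\CO X_0$. The alternating sum of its terms is a
$p$-permutation equivalence. This proves (a).

In (b), let $e'$ be the Brauer correspondent of $b$ over $\CO'$. Since $P$
is normal in $N_G(P)$, the central idempotents $e$ and $e'$ both reduce to
$\Br_P(b)$ in $k'N_G(P)$, and so $e=e'$. Choose $X_0$ as in Theorem
\ref{padic} (b) for the pair $(\CO',b)$. Then
$\CO'\otimes_\CO X\cong b\,\CO'X_0$ is Rouquier's complex.
\end{proof}

\section{On centres and virtual Morita equivalences} \label{centres}

The following proof adapts Brou\'e's argument for perfect isometries
\cite[Th\'eor\`eme 1.5]{Br}, with the Hattori--Stallings trace supplying
the integrality.

\begin{proof}[Proof of Theorem \ref{virtual}]
The maps $\Phi$ and $\Psi$ induced by $M$ and $M^\vee$ between the
Grothendieck groups of $K'A$ and $K'B$ are mutually inverse. They are also
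adjoint for the inner products in which the irreducible characters are
orthonormal. Hence $\Phi$ is an isometry, and $\Phi(\chi)=\pm I(\chi)$ for
a bijection $I$. As $M$ is defined over $\CO$, the map $\Phi$ commutes with
$\Aut(K'/K)$, and therefore so does $I$.

Let $T(A)$ be the module of $\CO$-linear forms $t:A\to\CO$ with
$t(xy)=t(yx)$. It is a lattice in the $K'$-span of $\Irr(K'A)$, to which we
extend $\Phi$ linearly. Consider a $(B,A)$-bimodule which is a direct
summand of $A^n$ as a right module. An element $y\in B$ acts on it by a
matrix $(a_{ij}(y))$ over $A$, taken to be zero on a complement. Tensoring
with this bimodule sends a character $t$ to the character
$y\mapsto\sum_it(a_{ii}(y))$. By linearity, $\Phi(T(A))\subseteq T(B)$. The
same argument applies to $\Psi$, and so $\Phi(T(A))=T(B)$.

Let $Z(K'A)$ act on forms by $(zt)(x)=t(zx)$. A symmetrising form generates
$T(A)$ freely over $Z(A)$, whence
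$$Z(A)=\{z\in Z(K'A)\mid zT(A)\subseteq T(A)\},$$
and likewise for $B$. The isomorphism $\alpha:e_\chi\mapsto e_{I(\chi)}$
satisfies $\Phi(zt)=\alpha(z)\Phi(t)$, as one sees by taking for $t$ an
irreducible character. Therefore $\alpha(Z(A))=Z(B)$.
\end{proof}

\end{document}
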